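\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}[1]{\Lambda^{#1}_\circ}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\spb}{\mathbf{S}}
\newcommand{\HP}{\mathbb{H}P^n}

\title{A Short Derivation of the Quaternionic Killing Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kramer, Semmelmann and Weingart characterized the eigenspinors attaining their
lower bound for the Dirac operator of a quaternionic K\"ahler manifold by a
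Killing equation, and showed that $\HP$ is the only Wolf space with such
spinors. We give a shorter proof of both results. The Killing equation is read
off from the Ricci identity, without Weitzenb\"ock matrices, and all other Wolf
spaces are excluded at once, without their classification.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M^{4n},g)$ with $n\ge2$ is a compact connected spin manifold with
holonomy in $\Sp(1)\cdot\Sp(n)$ and scalar curvature $\kappa>0$. Such a
quaternionic K\"ahler manifold is Einstein \cite{alek} and simply connected
\cite{sal}. Kramer, Semmelmann and Weingart proved in \cite{ksw1} that the
eigenvalues $\lambda$ of its Dirac operator $D$ satisfy
$$
 \lambda^2\;\ge\;\lambda_0^2\;:=\;\frac{\kappa}{4}\,\frac{n+3}{n+2}\,.
$$
By Milhorat's computation \cite{mil1} the bound is attained on $\HP$. Other
proofs of the estimate are given in \cite{sw} and \cite{homma}, and \cite{book}
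contains a textbook account of the subject.

The case of equality is the topic of \cite{ksw2}. The main result there says that
the eigenspinors with $\lambda^2=\lambda_0^2$ correspond to the parallel sections
of a Killing connection, whose curvature is the hyperk\"ahler part $W$ of the
curvature tensor. It also says that among the Wolf spaces, the symmetric
examples of $M$, only $\HP$ carries such sections. The first statement is derived from
a $6\times6$ and a $4\times4$ matrix of Weitzenb\"ock formulas, the second by
computing the curvature operator of each Wolf space. Two further proofs of the
second statement are known. Milhorat \cite{mil2} computed the first eigenvalue
of each spin Wolf space from its root system. In \cite{ksw3} the symmetry
assumption is removed, starting from the Killing equation and using the
classification of holonomy groups. (Proofs of the LeBrun--Salamon conjecture,
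that every $M$ is a Wolf space, have recently been announced \cite{openai,hlw}.
We make no use of them.)

We reprove both statements in full, as Theorems \ref{killing} and \ref{wolf}.
The Lichnerowicz formula and one Weitzenb\"ock formula for the factor $\Sp(1)$
give the estimate and two first order equations for a limiting spinor.
What remains is local. The Ricci identity turns these equations into two
pointwise conditions. Since $W$ is Ricci flat it drops out of the first, and it
does not occur in the second. The first condition produces the auxiliary field
of the Killing equation, and the second gives its derivative. On a symmetric
space we differentiate once more and find that the spinor is parallel along the
image of $W$, which forces $W=0$. A last section, not needed for these two
theorems, shortens the passage to the general result of \cite{ksw3}.

The Killing connection and the computation of its curvature in Proposition
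\ref{curv} are due to \cite{ksw2}. The Weitzenb\"ock formula (\ref{weitz}) is one
row of the matrix of \cite{ksw1}; we prove it with a weight operator in the
manner of Gauduchon \cite{gau}, see also \cite{homma}. The use of the twistor
operator in (\ref{zero}) goes back to Friedrich's estimate \cite{fri}. Extracting
new unknowns from the Ricci identity is the usual method of prolongation
\cite{bceg}. The point here is that it closes up after two short steps.
Apart from Section \ref{cone}, we quote only background that precedes
\cite{ksw2}, which is stated in Section \ref{prelim}.

\section{Spinors on Quaternionic K\"ahler Manifolds}\label{prelim}

Let $H=\mathbb{C}^2$ and $E=\mathbb{C}^{2n}$ be the standard representations of
$\Sp(1)$ and $\Sp(n)$. We write $\s$ for both symplectic forms and use the same
letter for a representation and its locally defined associated bundle. Then
$TM^{\mathbb C}=H\otimes E$ and $g=\s\otimes\s$. Equivariant maps between
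representations induce parallel bundle maps. The letters $h,k$ denote elements
of $H$, the letters $e,f$ elements of $E$, and $\{X_p\}$ is a real orthonormal
frame.

\subsection{Preliminaries on Primitive Forms}

We identify $\Sym^2E$ with $\lsp(n)^{\mathbb C}$ by
$(ef)v=\s(e,v)f+\s(f,v)e$, and choose bases $\{e_i\}$, $\{e^i\}$ of $E$ with
$\s(e^i,e_j)=\delta_{ij}$ such that $e_1,\dots,e_n$ span a Lagrangian subspace.
Note that $\sum e^i\otimes e_i=-\sum e_i\otimes e^i$. The same conventions apply
to $H$.

The following facts are standard, see \cite[Section 2]{ksw1}. With
$L=\frac12\sum e^i\wedge e_i$ we have
$\Lambda^sE=\Lo{s}\oplus L\wedge\Lambda^{s-2}E$. The space $\Lo{s}$ of primitive
forms is irreducible for $0\le s\le n$ and zero otherwise. The contraction
$\iota_e$ with $\s(e,\cdot)$ preserves primitive forms, and for $\omega\in\Lo{s}$
the primitive part of $e\wedge\omega$ is
\begin{equation}\label{eps}
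 \eps_e\omega\;=\;e\wedge\omega-\tfrac1{n-s+1}\,L\wedge\iota_e\omega\,.
\end{equation}
Finally,
\begin{equation}\label{deco}
 E\otimes\Lo{s}\;\cong\;\Lo{s+1}\oplus\Lo{s-1}\oplus K^s\,,
\end{equation}
where $K^0=0$ and, for $1\le s\le n$, $K^s$ is irreducible with highest weight
vector $e_1\otimes e_1\wedge\dots\wedge e_s$.

\begin{Lemma}\label{rules}
The operators $\eps_e$ anticommute with each other, and so do the $\iota_e$.
On $\Lo{s}$ the element $ef\in\Sym^2E$ acts as $\eps_e\iota_f+\eps_f\iota_e$, and
\begin{gather}
 \iota_e\eps_f\;=\;\s(e,f)-\eps_f\iota_e+\tfrac1{n-s+1}\,\eps_e\iota_f\,,
 \label{comm}\\
 \textstyle\sum\eps_{e_i}\iota_{e^i}\;=\;s\,,\qquad\qquad
 \sum\iota_{e^i}\eps_{e_i}\;=\;c_s\;:=\;\tfrac{(2n-s+2)(n-s)}{n-s+1}\,.
 \label{number}
\end{gather}
In particular, for $s<n$ no nonzero element of $\Lo{s}$ is annihilated by all
$\eps_e$.
\end{Lemma}
\begin{proof}
Taking the primitive part means reducing modulo the ideal generated by $L$.
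The anticommutation rules, the action of $ef$ and the first sum are therefore
inherited from $\Lambda E$. For (\ref{comm}), apply $\iota_e$ to the formula
(\ref{eps}) for $\eps_f\omega$, use $\iota_eL=-e$ and reduce modulo $L$.
The second sum is then $2n-s-\frac s{n-s+1}=c_s$.
\end{proof}

The next lemma supplies the algebra for the two steps of the prolongation.

\begin{Lemma}\label{key}
{\rm(i)} If $\theta:E\to\Lo{n-1}$ is linear and $\eps_e\theta(e)=0$ for all $e$,
then $\theta(e)=\eps_e\eta$ for a unique $\eta\in\Lo{n-2}$.

{\rm(ii)} If $\beta:E\to\Lo{n-2}$ is linear and $\eps_e\beta(f)=\eps_f\beta(e)$
for all $e,f$, then $\beta=0$.
\end{Lemma}
\begin{proof}
(i) By (\ref{deco}) the space of linear maps $E\to\Lo{n-1}$ has three
inequivalent irreducible summands, and the solutions form a sum of some of them.
These summands are generated respectively by the maps
$$
 \theta(e)=\eps_e\eta\,,\qquad\theta(e)=\iota_e\omega\,,\qquad
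 \theta(e)=\s(e_1,e)\,\varphi\,,
$$
where $\eta\in\Lo{n-2}$, $\omega\in\Lo{n}$ and
$\varphi=e_1\wedge\dots\wedge e_{n-1}$. The corresponding values of
$\eps_e\theta(e)$ are $0$, $\frac12(ee)\omega$ and $\s(e_1,e)\eps_e\varphi$.
The second is not always zero because $\lsp(n)$ acts nontrivially on $\Lo{n}$.
The third is nonzero for generic $e$ by Lemma \ref{rules}. Hence only the first
summand occurs, and $\eta=c_{n-2}^{-1}\sum\iota_{e^i}\theta(e_i)$.

(ii) The expression $\eps_v\eps_e\beta(f)$ is skew in $v,e$ and symmetric in
$e,f$, so it vanishes. Now apply the last assertion of Lemma \ref{rules} twice.
\end{proof}

\subsection{The Curvature Tensor}

Put $\nu=\frac\kappa{8n(n+2)}$, so that $\frac\kappa4=2n(n+2)\nu$ and
$\lambda_0^2=2n(n+3)\nu$. By Alekseevskii's decomposition (\cite{alek,sal}, in the
normalization of \cite{ksw1}) the curvature
$R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ is
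\begin{equation}\label{R}
 R=-\nu\,Q+W\,,\qquad
 Q_{h\otimes e,\,k\otimes f}=\s(e,f)\,hk+\s(h,k)\,ef\,,\qquad
 W_{h\otimes e,\,k\otimes f}=\s(h,k)\,\mathfrak R_{e,f}\,,
\end{equation}
with $\mathfrak R_{e,f}\in\Sym^2E$. Here $-\nu Q$ is the curvature tensor of
$\HP$, and $W$ is an algebraic curvature tensor with zero Ricci contraction.
As $M$ is compact and simply connected, $W=0$ holds if and only if $M$ is $\HP$
up to scale.

\subsection{Spinor Bundle and Clifford Multiplication}

The spinor bundle is an orthogonal sum of parallel subbundles \cite{bs,wang,hm},
$$
 \spb=\bigoplus_{r=0}^n\spb_r\,,\qquad\spb_r=\Sym^rH\otimes\Lo{n-r}\,,
$$
and Clifford multiplication maps $\spb_r$ into $\spb_{r-1}\oplus\spb_{r+1}$.
The bundle $\Lo{n-2}$ is globally defined too, being a summand of
$TM\otimes\spb_1$. We regard $\psi_1\in\spb_1$ as a map $H\to\Lo{n-1}$ by
$(k\otimes\omega)(h)=\s(h,k)\omega$. For $X=h\otimes e$, $\psi_0\in\spb_0$ and
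$\psi_-\in\Lo{n-2}$ put
$$
\begin{aligned}
 \mu^+_-(X)\psi_0&=\sqrt2\;h\otimes\iota_e\psi_0\,,&\qquad
 \mu^-_+(X)\psi_1&=\sqrt2\;\eps_e\psi_1(h)\,,\\
 \mu^+_+(X)\psi_-&=\sqrt2\;h\otimes\eps_e\psi_-\,,&
 \mu^-_-(X)\psi_1&=\sqrt2\;\iota_e\psi_1(h)\,.
\end{aligned}
$$
By \cite[Section 2.2]{ksw1}, $\mu^+_-(X)\psi_0$ is the Clifford product
$X\cdot\psi_0$, and $\mu^-_+(X)\psi_1$ is the $\spb_0$--part of $X\cdot\psi_1$.
From (\ref{number}) and
$\sum X_p\otimes X_p=\sum(h^j\otimes e^i)\otimes(h_j\otimes e_i)$ we get
\begin{equation}\label{sums}
\begin{aligned}
 \textstyle\sum\mu^-_+(X_p)\mu^+_-(X_p)&=-4n\,,&\qquad
 \textstyle\sum\mu^+_-(X_p)\mu^-_+(X_p)&=-2c_{n-1}=-(n+3)\,,\\
 \textstyle\sum\mu^+_+(X_p)\mu^-_-(X_p)&=2(n-1)\,,&
 \textstyle\sum\mu^-_-(X_p)\mu^+_+(X_p)&=4c_{n-2}=\tfrac83(n+4)\,.
\end{aligned}
\end{equation}

\subsection{Dirac and Twistor Operators}

By (\ref{deco}) the covariant differential of a section of
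$\Sym^rH\otimes\Lo{s}$ has components in $\Sym^{r\pm1}H\otimes\Lo{s\pm1}$ and in
$\Sym^{r\pm1}H\otimes K^s$. As in \cite{ksw2} they are called $D^\pm_\pm$ and
$T^\pm$, the upper sign referring to $r$ and the lower one to $s$. Their
normalization matters only in the four cases above, where
$D^\pm_\pm=\sum\mu^\pm_\pm(X_p)\nabla_{X_p}$.

We use two classical consequences of the first Bianchi identity \cite{lm}. One
is the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac\kappa4$. The other says that
for any algebraic curvature tensor $S$, the operator $\sum X_p\cdot S_{X_p,Y}$ on
spinors is Clifford multiplication by $\frac12\mathrm{Ric}^S(Y)$. In particular
\begin{equation}\label{ricci}
 \textstyle\sum_pX_p\cdot W_{X_p,Y}\,\psi=0\qquad\text{for all }\psi\in\spb\,.
\end{equation}

\section{A Weitzenb\"ock Formula}

For a section $\psi$ of $\spb_r$ let $\nabla^+\psi$ be the part of $\nabla\psi$
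on which $\Sp(1)$ acts as on $\Sym^{r+1}H$.

\begin{Lemma}\label{wlemma}
For $r\ge1$ and $\psi\in\Gamma(\spb_r)$ the $L^2$--norms satisfy
$$
 \|\nabla\psi\|^2-2nr\nu\,\|\psi\|^2\;=\;\tfrac{2(r+1)}{r+2}\,\|\nabla^+\psi\|^2\,.
$$
\end{Lemma}
\begin{proof}
Let $I_1,I_2,I_3$ be the quaternion units in $\lsp(1)$. The Casimir operator
$-\sum I_t^2$ acts on $\Sym^rH$ by $r(r+2)$. Define a parallel endomorphism $B$ of
$T^*M\otimes\spb_r$ by $(B\alpha)(X)=\sum I_t\,\alpha(I_tX)$. The Casimir operator
of this tensor product is $3+r(r+2)+2B$. So $B$ equals $r$ on the
$\Sym^{r+1}H$--part and $-(r+2)$ on the $\Sym^{r-1}H$--part.

Let $I\in\lsp(1)$. Since $\sum\s(h^j,Ih_j)=\mathrm{tr}\,I=0$, only the term
$\s(e,f)hk$ in (\ref{R}) contributes to $\sum R_{X_p,IX_p}$. The element
$\sum h^j(Ih_j)$ of $\Sym^2H$ is $2I$, and therefore
$\sum\nabla^2_{X_p,IX_p}=\frac12\sum R_{X_p,IX_p}=-2n\nu I$. It follows that
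\begin{equation}\label{weitz}
 \nabla^*B\nabla\psi\;=\;-\sum_{t,p}I_t\nabla^2_{X_p,I_tX_p}\psi
 \;=\;-2n\nu\,r(r+2)\,\psi\,.
\end{equation}
Pair this with $\psi$, integrate, and add $(r+2)\|\nabla\psi\|^2$ to both sides.
\end{proof}

\begin{Proposition}\label{limit}
Every eigenvalue $\lambda$ of $D$ satisfies $\lambda^2\ge\lambda_0^2$. If equality
holds, an eigenspinor has the form $\psi_0+\psi_1\in\Gamma(\spb_0\oplus\spb_1)$,
and there is a bundle map $\chi:E\to\Lo{n-1}$ with
\begin{equation}\label{first}
 \nabla_X\psi_0=-\tfrac\lambda{n+3}\,\mu^-_+(X)\psi_1\,,\qquad\qquad
 \nabla_{h\otimes e}\psi_1=h\otimes\chi(e)\,.
\end{equation}
\end{Proposition}
\begin{proof}
By the Lichnerowicz formula each component $\psi_r$ of an eigenspinor satisfies
$D^2\psi_r=\lambda^2\psi_r$ and
$\|\nabla\psi_r\|^2=(\lambda^2-\frac\kappa4)\|\psi_r\|^2$. For $r\ge1$,
Lemma \ref{wlemma} gives
\begin{equation}\label{higher}
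 \bigl(\lambda^2-\lambda_0^2-2n(r-1)\nu\bigr)\|\psi_r\|^2
 \;=\;\tfrac{2(r+1)}{r+2}\,\|\nabla^+\psi_r\|^2\,.
\end{equation}
Clifford multiplication $\mu:T^*M\otimes\spb_0\to\spb_1$ has the adjoint
$(\mu^*\phi)(X)=-\mu^-_+(X)\phi$, and $\mu\mu^*=n+3$ by (\ref{sums}). Hence
\begin{equation}\label{zero}
 \tfrac{n+2}{n+3}\,(\lambda^2-\lambda_0^2)\,\|\psi_0\|^2
 \;=\;\|\nabla\psi_0\|^2-\tfrac1{n+3}\|D\psi_0\|^2
 \;=\;\bigl\|\nabla\psi_0-\tfrac1{n+3}\,\mu^*D\psi_0\bigr\|^2\,.
\end{equation}
This proves the estimate. If $\lambda^2=\lambda_0^2$, then (\ref{higher}) shows
that $\psi_r=0$ for $r\ge2$ and $\nabla^+\psi_1=0$. Thus $D\psi_0=\lambda\psi_1$,
and (\ref{zero}) gives the first equation. Moreover $\nabla\psi_1$ lies in the
$\Sp(1)$--invariant part of $H^*\otimes E^*\otimes H\otimes\Lo{n-1}$, which is
the second equation.
\end{proof}

\section{The Quaternionic Killing Equation}

\begin{Theorem}\label{killing}
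Let $\psi$ be an eigenspinor of $D$ with eigenvalue $\lambda$, where
$\lambda^2=\frac\kappa4\frac{n+3}{n+2}$. Then
$\psi=\psi_0+\psi_1\in\Gamma(\spb_0\oplus\spb_1)$, and with
$\psi_-=\frac1{4\lambda}\frac{n+3}{n+4}D^-_-\psi_1\in\Gamma(\Lo{n-2})$ we have
\begin{equation}\label{kill}
\begin{aligned}
 \nabla_X\psi_0&=-\tfrac\lambda{n+3}\,\mu^-_+(X)\psi_1\,,\\
 \nabla_X\psi_1&=-\tfrac\lambda{4n}\,\mu^+_-(X)\psi_0
                 +\tfrac{3\lambda}{2(n+3)}\,\mu^+_+(X)\psi_-\,,\\
 \nabla_X\psi_-&=-\tfrac\lambda{4n}\,\mu^-_-(X)\psi_1\,.
\end{aligned}
\end{equation}
Conversely, let $(\psi_0,\psi_1,\psi_-)$ be a nonzero solution of (\ref{kill})
for some $\lambda\ne0$. Then
\begin{equation}\label{table}
 D^+_-\psi_0=\lambda\psi_1\,,\quad D^-_+\psi_1=\lambda\psi_0\,,\quad
 D^-_-\psi_1=4\lambda\tfrac{n+4}{n+3}\,\psi_-\,,\quad
 D^+_+\psi_-=-\lambda\tfrac{n-1}{2n}\,\psi_1\,,
\end{equation}
and the other components $T^+\psi_0$, $D^+_\pm\psi_1$, $T^\pm\psi_1$,
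$D^+_-\psi_-$, $T^+\psi_-$ vanish. Moreover
$\lambda^2=\frac\kappa4\frac{n+3}{n+2}$, and $\psi_0+\psi_1$ is a nonzero
eigenspinor with eigenvalue $\lambda$.
\end{Theorem}

Put $a=\frac{\sqrt2\,\lambda}{n+3}$ and $b=\frac{\sqrt2\,\lambda}{4n}$. The system
(\ref{kill}) says that the section $\Psi=(\psi_0,\psi_1,\psi_-)$ of
$\spb^K:=\spb_0\oplus\spb_1\oplus\Lo{n-2}$ is parallel for the {\it Killing
connection} $\nabla^K=\nabla+A$, where
\begin{equation}\label{A}
 A_{h\otimes e}\Psi=\Bigl(\;a\,\eps_e\psi_1(h)\,,\;\;
 h\otimes\bigl(b\,\iota_e\psi_0-\tfrac32a\,\eps_e\psi_-\bigr)\,,\;\;
 b\,\iota_e\psi_1(h)\;\Bigr)\,.
\end{equation}
We compute its curvature $R^K$ before proving the theorem.

\begin{Proposition}\label{curv}
We have $[A_X,A_Y]=ab\,Q_{X,Y}$ and $R^K=W+(ab-\nu)Q$. In particular $R^K=W$ if
$\lambda^2=\lambda_0^2$.
\end{Proposition}
\begin{proof}
Let $X=h\otimes e$ and $Y=k\otimes f$. By (\ref{A}) and the anticommutation rules,
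the three components of $\frac1{ab}[A_X,A_Y]\Psi$ are
\begin{gather*}
 \s(h,k)\,(\eps_e\iota_f+\eps_f\iota_e)\psi_0\,,\\
 h\otimes(\iota_e\eps_f-\tfrac32\eps_e\iota_f)\psi_1(k)
 -k\otimes(\iota_f\eps_e-\tfrac32\eps_f\iota_e)\psi_1(h)\,,\\
 -\tfrac32\,\s(h,k)\,(\iota_e\eps_f+\iota_f\eps_e)\psi_-\,.
\end{gather*}
By Lemma \ref{rules}, $\iota_e\eps_f-\frac32\eps_e\iota_f=\s(e,f)-ef$ on
$\Lo{n-1}$ and $\iota_e\eps_f+\iota_f\eps_e=-\frac23ef$ on $\Lo{n-2}$. Also
$$
 h\otimes\psi_1(k)+k\otimes\psi_1(h)=(hk)\psi_1\,,\qquad
 k\otimes\psi_1(h)-h\otimes\psi_1(k)=\s(h,k)\psi_1\,,
$$
the latter because $\dim H=2$. So the three expressions are the components of
$Q_{X,Y}\Psi$. Since $A$ is parallel, $R^K_{X,Y}=R_{X,Y}+[A_X,A_Y]$. Finally
$ab=\frac{\lambda^2}{2n(n+3)}=\nu\lambda^2/\lambda_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}]
We start with the converse. By (\ref{kill}), every component of $\nabla\Psi$ is
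the image of $\Psi$ under an equivariant map. The summands of $\spb^K$ are
irreducible and inequivalent. Schur's lemma therefore gives the vanishing
statements and, together with (\ref{sums}), the formulas (\ref{table}). Thus
$\psi_1\not\equiv0$ and $D(\psi_0+\psi_1)=\lambda(\psi_0+\psi_1)$. Evaluating
$R^K\Psi=0$ on $h\otimes e$ and $h\otimes f$ gives
$(ab-\nu)\,\s(e,f)\,(hh)\psi_1=0$ for all $h,e,f$. Hence $ab=\nu$, that is,
$\lambda^2=\lambda_0^2$.

Now let $\psi$ be an eigenspinor with $\lambda^2=\lambda_0^2$, so that
$\psi=\psi_0+\psi_1$ and (\ref{first}) holds. For an arbitrary section $\psi_-$
of $\Lo{n-2}$ put $\Psi=(\psi_0,\psi_1,\psi_-)$ and
$\alpha=(\alpha_0,\alpha_1,\alpha_-)=\nabla^K\Psi$. The first equation of
(\ref{first}) says that $\alpha_0=0$. As $R^K=W$, the Ricci identity reads
\begin{equation}\label{prolong}
 W_{X,Y}\Psi\;=\;(\nabla_X\alpha)(Y)-(\nabla_Y\alpha)(X)+A_X\alpha(Y)-A_Y\alpha(X)\,.
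\end{equation}

{\it Step 1: $\psi_-$ can be chosen so that $\alpha_1=0$.}
Begin with $\psi_-=0$. Then $\alpha_1(h\otimes e)=h\otimes\theta(e)$ with
$\theta(e)=\chi(e)+b\,\iota_e\psi_0$. Since $\alpha_0=0$, the $\spb_0$--part of
(\ref{prolong}) is
\begin{equation}\label{step}
 W_{X,Y}\psi_0\;=\;\tfrac\lambda{n+3}
 \bigl(\mu^-_+(X)\alpha_1(Y)-\mu^-_+(Y)\alpha_1(X)\bigr)\,.
\end{equation}
The two sides are orthogonal as $\spb_0$--valued $2$--forms, because by
(\ref{ricci})
$$
 \sum_{p,q}\bigl\langle W_{X_p,X_q}\psi_0\,,\,X_p\cdot\alpha_1(X_q)\bigr\rangle
 \;=\;-\sum_{q}\Bigl\langle\sum_pX_p\cdot W_{X_p,X_q}\psi_0\,,\,
 \alpha_1(X_q)\Bigr\rangle\;=\;0\,.
$$
So both sides of (\ref{step}) vanish. For $X=h\otimes e$ and $Y=k\otimes e$ the
right hand side is $2a\,\s(h,k)\,\eps_e\theta(e)$. Lemma \ref{key}\,(i) now gives
a section $\eta$ of $\Lo{n-2}$ with $\theta(e)=\eps_e\eta$. By (\ref{A}), the
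choice $\psi_-=\frac2{3a}\eta$ makes $\alpha_1=0$.

{\it Step 2: for this choice $\alpha_-=0$.}
Take $X=h\otimes e$ and $Y=h\otimes f$, so that $W_{X,Y}=0$. Since
$\alpha_0=0$ and $\alpha_1=0$, the $\spb_1$--part of (\ref{prolong}) becomes
$$
 \eps_e\,\alpha_-(h\otimes f)\;=\;\eps_f\,\alpha_-(h\otimes e)\,,
$$
and Lemma \ref{key}\,(ii) gives $\alpha_-=0$.

Thus $\Psi$ solves (\ref{kill}). The formula for $\psi_-$ follows from
(\ref{table}).
\end{proof}

On $\HP$, which is spin, we have $W=0$ and hence the following consequence.

\begin{Corollary}\label{hp}
On $\HP$ both $\lambda_0$ and $-\lambda_0$ are eigenvalues of $D$, each with
multiplicity equal to the rank of $\spb^K$.
\end{Corollary}
\begin{proof}
The Killing connection is flat and $\HP$ is simply connected. By Theorem
\ref{killing}, $\Psi\mapsto\psi_0+\psi_1$ maps the parallel sections bijectively
onto the eigenspace.
\end{proof}

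\section{The Killing Curvature on Wolf Spaces}

\begin{Theorem}\label{wolf}
A spin Wolf space $M$ has $\frac\kappa4\frac{n+3}{n+2}$ in the spectrum of $D^2$
if and only if it is the quaternionic projective space.
\end{Theorem}
\begin{proof}
In view of Corollary \ref{hp} and Theorem \ref{killing}, we have to show that
$W=0$ if $M$ carries a nonzero $\nabla^K$--parallel section $\Psi$. Since $M$ is
symmetric, $W$ is parallel, and the vectors $W_{X,Y}Z$ span a parallel
subbundle $N\subset TM$.

By Proposition \ref{curv} we have $W_{X,Y}\Psi=0$. Differentiating this in the
direction $Z$ gives $W_{X,Y}A_Z\Psi=0$. As $A$ is equivariant,
$$
 A_{W_{X,Y}Z}\Psi\;=\;[W_{X,Y},A_Z]\Psi\;=\;0\,.
$$
Thus $\nabla_U\Psi=0$ for all $U\in N$. But $\psi_0+\psi_1$ is not parallel,
being an eigenspinor with $\lambda\neq0$. Hence $N^\perp\ne0$.

Suppose that also $N\neq0$, and take unit vectors $U\in N$, $V\in N^\perp$ at one
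point. Then $g(R_{U,V}V,U)=0$ because $N^\perp$ is parallel, and
$g(W_{U,V}V,U)=-g(V,W_{U,V}U)=0$ by the definition of $N$. So $-\nu Q=R-W$ has a
plane of zero sectional curvature. This is impossible, since $\HP$ is positively
curved. Therefore $N=0$, that is, $W=0$.
\end{proof}

\section{The Killing Connection and the Swann Bundle}\label{cone}

We close with the extension of Theorem \ref{wolf} obtained in \cite{ksw3}. We
follow the strategy of that paper, which adapts B\"ar's cone construction
\cite{baer} to Swann's bundle \cite{swann}, but replace its computation of the
Levi--Civita connection by a tautological argument. Two classical theorems are
needed. By Gallot \cite{gallot}, the metric cone over a compact manifold is flat
or has irreducible holonomy algebra. By Berger's list \cite[Chapter 10]{besse},
an irreducible Riemannian holonomy algebra in dimension $4m$ which is contained
in $\lsp(m)$ equals $\lsp(m)$.

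\begin{Theorem}
If $\frac\kappa4\frac{n+3}{n+2}$ is an eigenvalue of $D^2$ on $M$, then $M$ is
the quaternionic projective space.
\end{Theorem}
\begin{proof}
Let $F=H\oplus E$, so that
$\lsp(n+1)^{\mathbb C}=\Sym^2F=\Sym^2H\oplus(H\otimes E)\oplus\Sym^2E$. Like $H$
and $E$, the bundle $F$ is defined up to sign, which does not affect holonomy
algebras. Put $\bar A_{h\otimes e}=\sqrt\nu\,he\in\Sym^2F$. Then $\bar A_X$ lies in
$\lsp(n+1)$ for real $X$, and evaluation on $H$ and on $E$ gives
$[\bar A_X,\bar A_Y]=\nu Q_{X,Y}$. So $\nabla^F=\nabla+\bar A$ has curvature $W$.
By Proposition \ref{curv} the $A_X$ satisfy the same commutation relation.
Hence $\bar A_X\mapsto A_X$ extends the action of $\lsp(1)\oplus\lsp(n)$ on the
fibre of $\spb^K$ to an action of $\lsp(n+1)$, under which $\nabla^F$ induces
$\nabla^K$. Theorem \ref{killing} provides a $\nabla^K$--parallel section $\Psi$
with $A\Psi=-\nabla\Psi\not\equiv0$. The holonomy algebra of $\nabla^F$
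annihilates $\Psi$ and is therefore a proper subalgebra of $\lsp(n+1)$.

Pull $F$ back to the total space $C$ of $(H\setminus0)/\pm1$ and let $\xi$ be
the tautological section. The $1$--form $\vartheta=\nabla^F\xi$ is the identity
of $H$ on vertical vectors. It maps the horizontal lift of $X$ to
$\bar A_X\xi\in E$. Writing a real vector as $X=\xi\otimes e+J\xi\otimes Je$, with
$J$ the quaternionic structures, we find
$|\bar A_X\xi|^2=\frac\nu2|\xi|^2|X|^2$. So $\vartheta$ identifies $TC$ with $F$
and makes $C$ the metric cone over the compact manifold $\{|\xi|=1\}$. The torsion
of the metric connection $\nabla^F$ is $d^{\nabla^F}\vartheta=W\xi=0$, so it is the
Levi--Civita connection of $C$. By the theorems of Berger and Gallot, $C$ is flat.
Hence $W=0$.
\end{proof}

\end{document}
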